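\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\oo}{\infty}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\newtheorem{ex}{Example}

\title[Hsu-Robbins-Erd\H os series with arbitrary weights]{Hsu-Robbins-Erd\H os
type series with arbitrary weights and normalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S_n$ be the sum of $n$ independent copies of a random variable $X$.
For arbitrary $\tau_n\ge0$ and $a_n>0$, we give explicit conditions on the
law of $X$ that are necessary and sufficient for
$\sum_n\tau_nP(|S_n|\ge\e a_n)$ to converge for every $\e>0$. This removes
all the hypotheses on the two sequences from a theorem of Pruss~(2003). His
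condition on one large summand has to be replaced by a condition on $k$
summands of size $\e a_n/k$, and examples show that some such change is
unavoidable. In the same generality we determine the critical value of $\e$
that separates convergence from divergence. The proofs rest on two
distribution-free estimates for $S_n$, obtained from a Gaussian
approximation of Zaitsev~(1987) and from exponential tilting.
\end{abstract}
\maketitle

\section{Introduction and main results}
Let $X,X_1,X_2,\dotsc$ be independent and identically distributed real random
variables, and let $S_n=X_1+\dots+X_n$. By the theorem of Hsu and
Robbins~\cite{HR} and its converse due to Erd\H os~\cite{Erdos}, the series
$\sum_nP(|S_n|\ge\e n)$ converges for every $\e>0$ exactly when $E[X]=0$ and
$E[X^2]<\oo$. Baum and Katz~\cite{BK}, Asmussen and Kurtz~\cite{AK},
Klesov~\cite{Klesov} and many others went on to study
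\begin{equation}\label{eq:series}
 \sum_{n=1}^\oo\tau_nP(|S_n|\ge\e a_n)
\end{equation}
for various classes of weights $\tau_n\ge0$ and normalizations $a_n>0$.

Our starting point is a theorem of Pruss~\cite{Pruss}. Put
\[
 G(u)=P(|X|\ge u),\quad m(u)=E[X1_{\{|X|<u\}}],\quad T(u)=E[X^21_{\{|X|<u\}}].
\]
Call a set $M$ of indices \emph{negligible} if $\sum_{n\in M}\tau_n<\oo$, and
let $\mu_n$ be a median of $S_n$. Pruss considered the following conditions,
each required for all $\e>0$:
\begin{enumerate}
\item[(P1)] $\{n:|\mu_n|>\e a_n\}$ is negligible;
\item[(P2)] $\sum_nn\tau_nG(\e a_n)<\oo$;
\item[(P3)] $\sum_n\tau_n\exp\bigl(-\e^2a_n^2/(nT(\e a_n))\bigr)<\oo$.
\end{enumerate}
He proved that they make \eqref{eq:series} converge for all $\e>0$, provided
that $a_n$ increases to infinity, that for some $\theta\ge1$ and all large $n$
\begin{equation}\label{eq:pruss}
 \frac{a_n^{3\theta}}{n^{\theta-1}}\sum_{k\ge n}\frac{k^\theta\tau_k}{a_k^{3\theta}}
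 \le C\sum_{k<n}k\tau_k,
\end{equation}
and that a further growth condition holds if $\theta>1$. For the converse he
also assumed \emph{Condition~A}: for decreasing $c_n\ge0$, convergence of
$\sum\tau_n\min(1,nc_n)$ implies that of $\sum\tau_nnc_n$.

In this paper we drop every assumption on $\{\tau_n\}$ and $\{a_n\}$. We also
answer the finer question of where \eqref{eq:series} begins to converge, by
finding its \emph{critical value}
\[
 \e^*=\inf\{\e>0:\text{the series \eqref{eq:series} converges}\}\in[0,\oo].
\]
Critical values of other series are defined in the same way. Monotonicity is
meant in the weak sense, $e^{-c/0}=0$ for $c>0$, and $Z$ is a standard normal
variable.

Without some hypothesis such as \eqref{eq:pruss}, conditions (P1)--(P3) are not
sufficient, even for $\tau_n=1$ (Example~\ref{ex:one}). They overlook the
possibility that $S_n$ reaches a level $u$ by $k$ jumps of size $u/k$, with
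$k$ unbounded. To account for it, define
\begin{align*}
 J_n(u)&=\max_{1\le k\le n}2^{-k}\min\Bigl\{1,\frac nkG\Bigl(\frac uk\Bigr)\Bigr\}^k,\\
 V_n(u)&=E[X^21_{\{u/n\le|X|<u\}}].
\end{align*}

\begin{thm}\label{th:main}
Let $\tau_n\ge0$ and $a_n>0$ be arbitrary. The series \eqref{eq:series}
converges for all $\e>0$ if and only if the following three conditions hold:
\begin{enumerate}
\item[\upn{(i)}] $\{n:n|m(\e a_n)|\ge\e a_n\}$ is negligible for all $\e>0$;
\item[\upn{(ii)}] $\sum_n\tau_nJ_n(\e a_n)<\oo$ for all $\e>0$;
\item[\upn{(iii)}] $\sum_n\tau_n\exp\bigl(-\e^2a_n^2/(nV_n(\e a_n))\bigr)<\oo$
for all $\e>0$.
\end{enumerate}
The same is true with \upn{(P1)} in place of \upn{(i)}.
\end{thm}

Theorem~\ref{th:main} contains Pruss's theorem. In fact it shows that his
two growth conditions can be replaced by one weaker doubling condition
(Corollary~\ref{cor:doubling}).

To describe $\e^*$, fix $b>0$. Let $Y$ have the law of $X$ conditioned on
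$|X|<b$, with $Y=0$ if that event is null, and let
\[
 B_n(s)=\inf_{\lambda\ge0}e^{-\lambda s}\bigl(E[e^{\lambda Y}]\bigr)^n
\]
be the Chernoff bound for a sum of $n$ copies of $Y$. For $t>0$ put
\begin{equation}\label{eq:R}
 R_n^+(t,b)=\sup\ B_n(t-x_1-\dots-x_k)\prod_{i=1}^k\min\{1,nP(X\ge x_i)\},
\end{equation}
the supremum being over $k\ge0$ and $x_1,\dots,x_k\ge b$. Let $R_n^-$ be the
same quantity for $-X$, and let $R_n=\max(R_n^+,R_n^-)$. This is a decreasing
function of $t$. The proof will show that only $k\le2\lceil t/b\rceil$ matters
in computing it.

\begin{thm}\label{th:crit}
Let $\tau_n\ge0$, $a_n>0$ and the law of $X$ be arbitrary. For $\delta>0$, let
$\e_\delta$ be the critical value of $\sum_n\tau_nR_n(\e a_n,\delta a_n)$. Then
\[
 \e_\delta-81\delta\le\e^*\le\e_\delta+\delta.
\]
In particular, $\e^*=\lim_{\delta\to0}\e_\delta$.
\end{thm}

When (ii) holds and the weights grow at most exponentially, $\e^*$ is also
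given by a simple Gaussian formula (Corollary~\ref{cor:gauss}).

The theorems come from two estimates for a fixed $n$. Say that random
variables $\xi$ and $\zeta$ are \emph{$(h,\rho)$-close} if
\[
 P(|\xi-c|\ge x+h)\le P(|\zeta-c|\ge x)+\rho
\]
for all real $c$ and $x$, and the same holds with $\xi$ and $\zeta$
interchanged. This is the case if $P(|\xi-\zeta|>h)\le\rho$, and the
parameters add along a chain of close variables.

\begin{prp}\label{prp:gauss}
Let $v_n(u)=\Var(X1_{\{u/n\le|X|<u\}})$ and
$N_n(u)=nm(u)+(nv_n(u))^{1/2}Z$. There is an absolute constant $\kappa$ such
that, for every law of $X$, all $n\ge1$ and all $u>0$, the variables $S_n$ and
$N_n(u)$ are $(\kappa u,\kappa J_n(u))$-close. Moreover,
\begin{equation}\label{eq:Jlow}
 J_n(u)\le12P(|S_n|\ge u/20).
\end{equation}
\end{prp}

\begin{prp}\label{prp:sharp}
For each integer $\ell\ge1$ there is a constant $K$, depending only on $\ell$,
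such that for every law of $X$, all $n\ge20\ell^2$ and all $0<t\le\ell b$,
\[
 K^{-1}P(|S_n|\ge t+b)\le R_n(t,b)\le KP(|S_n|\ge t-81b).
\]
\end{prp}

Both propositions and both theorems are proved in Section~\ref{sec:proofs}.

The closest earlier results are of two kinds. The first are general tail
estimates. Hahn and Klass~\cite{HK} combined the probability of a large
summand with an exponential bound for the truncated sum. They obtained a
function $F$ with $cF^2\le P(S_n\ge t)\le2F$, and both bounds can be attained.
The definition \eqref{eq:R} develops their idea by allowing several large
summands. Hitczenko and Montgomery-Smith~\cite{HMS}, motivated by the moment
estimates of Lata\l a~\cite{Latala}, used truncated moment generating
functions to determine the tail of $|S_n|$ up to constant factors in both the
level and the probability; see also Klass and Nowicki~\cite{KN}. An implicit
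criterion for $\e^*=0$ can be read off from \cite{HMS}. The new feature of
Theorem~\ref{th:main} is its explicit form, which uses only tails and two
truncated moments. As for $\e^*$, these estimates locate it only within a
constant factor, whereas in Proposition~\ref{prp:sharp} the factor in the
level can be made arbitrarily close to $1$.

Results of the second kind concern $\tau_n=1/n$ and regularly growing $a_n$.
There Li and Rosalsky~\cite{LR} related \eqref{eq:series} to the almost sure
behaviour of $S_n/a_n$, and Einmahl and Li~\cite[Theorem~3]{EL} expressed
$\limsup|S_n|/a_n$ as the critical value of a Gaussian series.
Corollary~\ref{cor:gauss} carries their formula over to general weights.

\begin{rmrk}
We make no claim about convergence at $\e=\e^*$ itself. A shift of order $b$
is needed in Proposition~\ref{prp:sharp}. Indeed, let
$P(X=b/2)=q=1-P(X=0)$, fix $n\ge2$ and let $q\to0$. Then
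$R_n(3b/4,b)\ge q^{3/2}$, while $P(|S_n|>b/2)=O(q^2)$.
\end{rmrk}

\section{Corollaries and applications}\label{sec:cor}
The following elementary inequalities will be used repeatedly. For
$0<u\le w$ and $x,x_1,\dots,x_r\ge0$,
\begin{gather}
 \min\{1,nG(u)\}\le2J_n(u),\qquad |m(w)-m(u)|\le wG(u),\label{eq:el1}\\
 e^{-1/(x_1+\dots+x_r)}\le\sum_{i=1}^re^{-1/(rx_i)},\qquad
 e^{-1/x}\le\min(1,x).\label{eq:el2}
\end{gather}
Put $\Sigma(\e)=\sum_n\tau_n\min\{1,nG(\e a_n)\}$. The definition of $J_n$ gives
\begin{equation}\label{eq:sandwich}
 \tfrac12\Sigma(\e)\le\sum_n\tau_nJ_n(\e a_n)\le\sum_{k=1}^\oo2^{-k}\Sigma(\e/k).
\end{equation}

\begin{lem}\label{lem:P3}
Condition \upn{(P3)} implies \upn{(iii)}. If $\tau_n\le e^{Cn}$ for some $C$,
then \upn{(ii)} and \upn{(iii)} together imply \upn{(P3)}.
\end{lem}

\begin{proof}
The first claim holds because $V_n\le T$. For the second, let $0<\delta<\e/2$.
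Then
\[
 \frac{nT(\e a_n)}{\e^2a_n^2}\le\frac{nV_n(\delta a_n)}{\e^2a_n^2}
 +\frac{\delta^2}{\e^2n}+nG(\delta a_n).
\]
By \eqref{eq:el1} and \eqref{eq:el2}, the exponential in (P3) is at most
\[
 \exp\Bigl(-\frac{\delta^2a_n^2}{nV_n(\delta a_n)}\Bigr)
 +\exp\Bigl(-\frac{\e^2n}{3\delta^2}\Bigr)+6J_n(\delta a_n).
\]
For small $\delta$, each term is summable against $\tau_n$.
\end{proof}

\begin{cor}\label{cor:doubling}
Let $a_n$ increase to infinity, put $W(x)=\sum_{n:\,a_n\le x}n\tau_n$, and
suppose that
\begin{equation}\label{eq:doubling}
 W(2x)\le CW(x)\quad\text{for all large }x.
\end{equation}
Then \upn{(P2)} implies \upn{(ii)}, and \upn{(P1)--(P3)} imply that
\eqref{eq:series} converges for all $\e>0$. Under Condition~A the converse of
the last implication also holds. Furthermore, \eqref{eq:pruss} implies
\eqref{eq:doubling}.
\end{cor}

\begin{proof}
There is $C_1$ with $1+W(2x)\le C_1(1+W(x))$ for all $x\ge0$. Hence
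$W(kx)\le C_1k^\gamma(1+W(x))$ for some $\gamma$ and all $k\ge1$. By Fubini's
theorem, the series in (P2) equals $E[W(|X|/\e)]$, and
$\Sigma(\e/k)\le E[W(k|X|/\e)]$. So (P2) implies (ii) by \eqref{eq:sandwich}.
Sufficiency now follows from Lemma~\ref{lem:P3} and Theorem~\ref{th:main}.

For the converse, put $w_n=1+\sum_{j\le n}j\tau_j$. Then
\[
 w_n\le1+W(a_n)\le C_1(1+W(a_n/2))\le C_1w_{n-1},
\]
so $\tau_n\le C_1^n$. Theorem~\ref{th:main} and Lemma~\ref{lem:P3} give (P1),
(P3) and $\Sigma(\e)<\oo$ for all $\e$. Condition~A then gives (P2).

Finally, assume \eqref{eq:pruss}. For large $x$, let $n$ be the first index
with $a_n>x$, so that $W(x)=\sum_{k<n}k\tau_k$. If $x<a_k\le2x$, then $k\ge n$
and $a_k\le2a_n$, whence
$k\tau_k\le8^\theta a_n^{3\theta}n^{1-\theta}k^\theta\tau_ka_k^{-3\theta}$.
Summing over these $k$ gives $W(2x)\le(1+8^\theta C)W(x)$.
\end{proof}

\begin{rmrk}
Condition \eqref{eq:doubling} is strictly weaker than \eqref{eq:pruss}. It
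holds if $\tau_n=1$ and $a_{16n}\ge2a_n$. Such a sequence $a_n$ may be
proportional to $n^{1/4}$ on intervals $[N,\lambda N]$ with $\lambda$
arbitrarily large, and then \eqref{eq:pruss} fails for every $\theta$. For
$a_n=n$, a doubling condition on the weights appears in work of
Piau~\cite{Piau}.
\end{rmrk}

\begin{rmrk}
For $\tau_n=1/n$, condition \eqref{eq:doubling} is also necessary for (P2) to
imply (ii) for every law. Suppose it fails. Choose $x_j$ with $x_j/j$ strictly
increasing, $W(x_j)\ge1$, and $W(2x_j)/W(x_j)$ so large that
$\sum_{n\in I_j}1/n\ge j4^j$, where
\[
 I_j=\{n:2j/q_j\le n\le W(2x_j)\},\qquad q_j=2^{-j}/W(x_j).
\]
Let $X=x_j/j$ with probability $q_j$, and $X=0$ otherwise. Then
$E[W(X/\e)]<\oo$ for all $\e$, which is (P2). But for $n\in I_j$ we have
$a_n\le2x_j$, and $k=2j$ gives $J_n(a_n)\ge4^{-j}$. So (ii) fails. We do not
have a description of all pairs of sequences for which (P1)--(P3) are
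sufficient.
\end{rmrk}

The next corollary does not need Condition~A. It covers all regularly varying
weights, such as $1/(n\log n)$, together with all increasing regularly varying
$a_n$ of positive index.

\begin{cor}\label{cor:reg}
Let $a_n$ be increasing. Suppose there are $C\ge1$ and an integer $L\ge2$ such
that, for all large $n$, we have $a_{Ln}\ge2a_n$ and $\tau_k\le C\tau_n$
whenever $n\le k\le2n$. If $\Sigma(1)=\oo$, then $\e^*=\oo$. If
$\Sigma(1)<\oo$, then \upn{(ii)} holds, and $\e^*=0$ if and only if
\upn{(P1)} and \upn{(P3)} hold.
\end{cor}

\begin{proof}
For large $n$ and $Ln\le k<L(n+1)$ we have $k\le2Ln$, $a_k\ge2a_n$ and
$\tau_k\le C_1\tau_n$, with $C_1$ depending only on $C$ and $L$. Thus
\[
 \tau_k\min\{1,kG(\e a_k/2)\}\le2LC_1\tau_n\min\{1,nG(\e a_n)\}.
\]
Summing gives $\Sigma(\e/2)\le C_2(1+\Sigma(\e))$, with $C_2$ independent of
$\e$. So either $\Sigma(\e)=\oo$ for all $\e$, or $\Sigma(\e)$ is always finite
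and grows at most polynomially in $1/\e$. In the first case $\e^*=\oo$ by
\eqref{eq:sandwich} and \eqref{eq:Jlow}. In the second, (ii) follows from
\eqref{eq:sandwich}. As $\tau_n$ grows at most polynomially,
Theorem~\ref{th:main} and Lemma~\ref{lem:P3} finish the proof.
\end{proof}

\begin{cor}\label{cor:gauss}
Let $a_n>0$ be arbitrary and $0\le\tau_n\le e^{Cn}$, and assume \upn{(ii)}. Put
$\sigma_n^2=\Var(X1_{\{|X|<a_n\}})$ and $N_n^*=nm(a_n)+\sigma_nn^{1/2}Z$. Then
$\e^*$ is the critical value of $\sum_n\tau_nP(|N_n^*|\ge\e a_n)$. If
\upn{(i)} also holds, then
\begin{equation}\label{eq:gauss-crit}
 \e^*=\inf\Bigl\{\e>0:\sum_n\tau_n\exp\Bigl(-\frac{\e^2a_n^2}{2n\sigma_n^2}\Bigr)<\oo\Bigr\}.
\end{equation}
\end{cor}

\begin{proof}
Let $0<\delta<1$, $u=\delta a_n$ and $q=nG(u)$. By \eqref{eq:el1} and
Minkowski's inequality,
\[
 |N_n^*-N_n(u)|\le qa_n+(q+\delta^2/n)^{1/2}a_n|Z|.
\]
Using $P(|Z|\ge x)\le e^{-x^2/2}$, \eqref{eq:el1} and \eqref{eq:el2}, we get
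\begin{align*}
 P(|N_n^*-N_n(u)|>2\delta^{1/2}a_n)
 &\le1_{\{q>\delta^{1/2}\}}+\exp\Bigl(-\frac{\delta}{2q+2\delta^2/n}\Bigr)\\
 &\le e^{-n/(4\delta)}+10\delta^{-1}J_n(u).
\end{align*}
For small $\delta$ this is summable against $\tau_n$. By
Proposition~\ref{prp:gauss}, the two critical values differ by at most
$\kappa\delta+2\delta^{1/2}$, and so they are equal.

Now assume (i), and let $0<\eta<1$. By \eqref{eq:el1} and (ii),
\[
 n|m(a_n)|\le n|m(\eta a_n)|+a_nnG(\eta a_n)\le2\eta a_n
\]
outside a negligible set. Hence the mean of $N_n^*$ does not affect the
critical value. Formula \eqref{eq:gauss-crit} follows, because
$P(|Z|\ge x)\le e^{-x^2/2}\le C_\eta P(|Z|\ge(1-\eta)x)$ for $x\ge0$.
\end{proof}

We close the section by showing that the changes made to (P2) and (P3) in
Theorem~\ref{th:main} cannot simply be undone.

\begin{ex}\label{ex:one}
Let $\tau_n=1$, so that Condition~A holds. Put $N_0=0$, and for $j\ge1$ put
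$k_j=3^j$ and $N_j=(4k_j)^{k_j}$. Note that $N_{j+1}\ge N_j^3$. Let
$a_n=k_jN_j$ on the block $N_{j-1}<n\le N_j$. Let $X$ be symmetric, with
$P(|X|=N_j)=1/N_j$ for $j\ge1$ and the remaining mass at $0$. Then (P1) holds
with $\mu_n=0$.

Fix $\e>0$. For large $j$ and $n$ in the $j$th block, we have
$N_j<\e a_n<N_{j+1}$, so $G(\e a_n)\le2N_j^{-3}$ and $T(\e a_n)\le2N_j$. The
block therefore contributes at most $2/N_j$ to (P2), and at most
$N_j\exp(-\e^2k_j^2/2)$ to (P3). Both conditions hold.

However, for $N_j/2<n\le N_j$, the choice $k=k_j$ gives
$J_n(a_n)\ge(4k_j)^{-k_j}=1/N_j$. Each block thus contributes at least $1/2$ to
$\sum_nJ_n(a_n)$, and $\e^*>0$ by Theorem~\ref{th:main}.
\end{ex}

\begin{ex}
Smoothness of the sequences does not help. Take $a_n=n^2$,
$\tau_n=\exp(n^{5/2})$ and a symmetric $X$ with $G(x)=\exp(-x^{4/3})$.
Conditions (P1)--(P3) hold, since $8/3$ and $3$ both exceed $5/2$. But $k=n$
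gives $J_n(a_n)\ge2^{-n}\exp(-n^{7/3})$, so (ii) fails.

In the other direction, take $a_n=n^2$, $\tau_n=\exp(n^4)$ and $X=\pm1$ with
equal probabilities. Then \eqref{eq:series} has only finitely many non-zero
terms for each $\e$, yet (P3) fails. This is why $V_n$ is truncated from below.
\end{ex}

\section{Proofs and auxiliary results}\label{sec:proofs}
We use the following published results.

\begin{enumerate}
\item[(A)] (Montgomery-Smith~\cite[Theorem~1]{MS}.) For $j\le n$ and $t>0$,
$P(|S_j|>t)\le3P(|S_n|>t/10)$. By a limit, the same holds with $\ge$ in both
events.
\item[(B)] (Zaitsev~\cite[Theorem~1.1]{Zaitsev}, in dimension one.) There are
absolute constants $c_1,c_2>0$ with the following property. Let $H$ be a sum of
independent mean zero variables bounded in absolute value by $d$, and let
$H'=(\Var H)^{1/2}Z$. Then for every $h>0$ and every Borel set $A$, with
$h$-neighbourhood $A^h$,
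\[
 P(H\in A)\le P(H'\in A^h)+c_1e^{-h/(c_2d)},
\]
and likewise with $H$ and $H'$ interchanged. In particular, $H$ and $H'$ are
$(h,c_1e^{-h/(c_2d)})$-close.
\item[(C)] (The Berry-Esseen theorem, whose constant is less than
$1$~\cite{vB}.) For $H$ and $H'$ as in (B), with $\Var H>0$, the two
distribution functions differ by at most $d/(\Var H)^{1/2}$.
\item[(D)] (See \cite{JS}.) A binomial variable with integer mean $k$ is at
least $k$ with probability at least $1/2$.
\end{enumerate}

As in \cite{Pruss}, we symmetrize with random signs. Let
$\alpha_1,\alpha_2,\dotsc$ be independent uniform signs, independent of the
$X_i$, and put $S_n'=\sum_{i\le n}\alpha_iX_i$.

\begin{lem}\label{lem:low}
For $u>0$ we have $J_n(u)\le2P(|S_n'|\ge u)\le12P(|S_n|\ge u/20)$.
\end{lem}

\begin{proof}
Given the signs, $S_n'$ is the difference of two sums, each distributed as
some $S_j$ with $0\le j\le n$. So the second inequality follows from (A).

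For the first, fix $k\le n$ and put $q=G(u/k)$. Let $F$ be the event that
$|X_i|\ge u/k$ for at least $k$ indices $i\le n$. If $q\ge k/n$, then
$P(F)\ge1/2$ by (D). If $q<k/n$, generate successes of probability $q$ by
first marking each index with probability $k/n$, and then keeping each mark
with probability $nq/k$. This shows that $P(F)\ge\frac12(nq/k)^k$.

Now condition on the $X_i$ and suppose that $F$ occurs. Choose $k$ indices with
$|X_i|\ge u/k$. The corresponding terms $\alpha_iX_i$ are all positive with
probability $2^{-k}$. Independently, the sum of the other terms is non-negative
with probability at least $1/2$. By symmetry,
\[
 P(|S_n'|\ge u)\ge2^{-k}P(F)\ge\tfrac12\,2^{-k}\min(1,nq/k)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:gauss}]
Inequality \eqref{eq:Jlow} is contained in Lemma~\ref{lem:low}. For the
approximation we may assume $J_n(u)\le1/e$, by taking $\kappa\ge e$. Let
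$p\ge1$ be an integer with $J_n(u)\le e^{-p}$, and put $r=\min(n,p)$. For
$k\le r$ we have $2^{-k}>e^{-p}$, so the minimum in the $k$th term of $J_n(u)$
is not $1$. Consequently
\begin{equation}\label{eq:tails}
 nG(u/k)\le2ke^{-p/k},\qquad1\le k\le r.
\end{equation}
Define
\[
 D=X1_{\{u/n\le|X|<u/r\}},\qquad U=X1_{\{u/r\le|X|<u\}},
\]
and define $D_i$ and $U_i$ from $X_i$ in the same way. Either $r=n$ and $D=0$,
or $r=p$. In both cases $|D|\le u/p$.

We claim that
\begin{equation}\label{eq:Utail}
 nP(|U|\ge y)\le2pe^{-py/(2u)},\qquad y>0.
\end{equation}
This is trivial for $y\ge u$. For $y<u/r$ it follows from \eqref{eq:tails} with
$k=r$. For $u/r\le y<u$, use \eqref{eq:tails} with $k=\lceil u/y\rceil$, which
satisfies $u/k\le y$, $k\le r$ and $k\le2u/y$.

Integrating \eqref{eq:Utail} gives
\begin{equation}\label{eq:Umom}
 nE|U|\le4u,\qquad nE[U^2]\le16u^2/p,\qquad nE[e^{p|U|/(4u)}-1]\le2p.
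\end{equation}
By the last bound and Markov's inequality,
\[
 P\Bigl(\sum_{i\le n}|U_i|>12u\Bigr)\le e^{-3p}e^{2p}=e^{-p}.
\]
The summands with $|X_i|<u/n$ contribute at most $u$ to $|S_n|$. By
\eqref{eq:tails} with $k=1$, the probability that some $|X_i|\ge u$ is at most
$2e^{-p}$. Therefore $S_n$ and $\sum_{i\le n}D_i$ are $(13u,3e^{-p})$-close.

Next apply (B) to the variables $D_i-E[D]$, with $d=2u/p$. It shows that
$\sum_{i\le n}D_i$ and $N'=nE[D]+(n\Var D)^{1/2}Z$ are
$(2c_2u,c_1e^{-p})$-close.

Finally, $v_n(u)=\Var(D+U)$. So \eqref{eq:Umom} and Minkowski's inequality give
\[
 |nm(u)-nE[D]|\le5u,\qquad
 \bigl|(nv_n(u))^{1/2}-(n\Var D)^{1/2}\bigr|\le4up^{-1/2}.
\]
As $P(|Z|>2p^{1/2})\le e^{-p}$, the variables $N'$ and $N_n(u)$ are
$(13u,e^{-p})$-close.

Altogether, $S_n$ and $N_n(u)$ are $((26+2c_2)u,(4+c_1)e^{-p})$-close. If
$J_n(u)>0$, take the largest admissible $p$, for which $e^{-p}\le eJ_n(u)$. If
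$J_n(u)=0$, let $p\to\oo$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\kappa'=\kappa+2$. Since $v_n\le V_n$, Proposition~\ref{prp:gauss} gives
\[
 P(|S_n-nm(u)|\ge\kappa'u)\le\exp\bigl(-u^2/(nV_n(u))\bigr)+\kappa J_n(u).
\]
Thus (ii) and (iii) imply that, for all $\e>0$,
\begin{equation}\label{eq:centered}
 \sum_n\tau_nP(|S_n-nm(\e a_n)|\ge\kappa'\e a_n)<\oo.
\end{equation}
The probability here is less than $1/2$ outside a negligible set, and so
\begin{equation}\label{eq:med}
 |\mu_n-nm(\e a_n)|\le\kappa'\e a_n\quad\text{outside a negligible set.}
\end{equation}
If (i) holds, or if (P1) holds, it follows that
$n|m(\e a_n)|\le(\kappa'+1)\e a_n$ outside a negligible set. By
\eqref{eq:centered}, the series \eqref{eq:series} then converges with
$(2\kappa'+1)\e$ in place of $\e$. This proves sufficiency.

Conversely, suppose that \eqref{eq:series} converges for all $\e>0$. Then (P1)
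holds, because $|\mu_n|>\e a_n$ forces $P(|S_n|\ge\e a_n)\ge1/2$. Condition
(ii) follows from Lemma~\ref{lem:low}.

For (iii), apply Proposition~\ref{prp:gauss} to $\alpha_1X_1$. This variable
has the same $J_n$ as $X$, and for it $m=0$ and $v_n=V_n$. Since
$P(|Z|\ge x)\ge ce^{-x^2}$ for an absolute $c>0$, we obtain
\begin{equation}\label{eq:gauss-low}
 c\exp\Bigl(-\frac{(\kappa+1)^2u^2}{nV_n(u)}\Bigr)\le P(|S_n'|\ge u)+\kappa J_n(u).
\end{equation}
Fix $\e>0$, and take $u=\delta a_n$ with $\delta=\e/(2\kappa+2)$. By
Lemma~\ref{lem:low}, the right side of \eqref{eq:gauss-low} is summable against
$\tau_n$. Also $V_n(\e a_n)\le V_n(u)+\e^2a_n^2G(u)$, so \eqref{eq:el1} and
\eqref{eq:el2} yield
\[
 \exp\Bigl(-\frac{\e^2a_n^2}{nV_n(\e a_n)}\Bigr)
 \le\exp\Bigl(-\frac{2(\kappa+1)^2u^2}{nV_n(u)}\Bigr)+4J_n(u).
\]
This proves (iii).

We may now use \eqref{eq:med}. Fix $\e>0$ and $0<\delta<\e/(2\kappa'+2)$.
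Outside a negligible set we have $n|m(\delta a_n)|\le(\kappa'+1)\delta a_n$, by
\eqref{eq:med} and (P1), and also $nG(\delta a_n)\le1/2$, by (ii). For such
$n$, inequality \eqref{eq:el1} gives $n|m(\e a_n)|<\e a_n$. Hence (i) holds.
\end{proof}

For Proposition~\ref{prp:sharp} we need a converse to the Chernoff bound. The
proof is by Cram\'er's change of measure.

\begin{lem}\label{lem:tilt}
Let $H$ be a sum of $n$ independent copies of a mean zero variable $\xi$ with
$|\xi|\le d$, where $d>0$. Let $\ell\ge1$ and $s\le\ell d$. Then
\[
 \inf_{\lambda\ge0}e^{-\lambda s}E[e^{\lambda H}]\le11\ell\,P(H\ge s-40d).
\]
\end{lem}

\begin{proof}
First let $H_0$ be any sum of independent identically distributed variables
with values in $[-d,d]$, and let $\rho^2$ be its variance. We claim that
\begin{equation}\label{eq:window}
 P(|H_0-E[H_0]|\le20d)\ge\min(1/2,d/\rho).
\end{equation}
If $\rho\le10\sqrt2\,d$, this follows from Chebyshev's inequality. Otherwise
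$20d/\rho<\sqrt2$. The normal density exceeds $1/8$ on $[-\sqrt2,\sqrt2]$, so
$P(|Z|\le20d/\rho)\ge5d/\rho$. The centered summands are bounded by $2d$, so
(C) gives an error of at most $4d/\rho$. This proves \eqref{eq:window}.

Let $\beta\le1$ denote the infimum in the lemma, and let $\sigma^2=\Var H$. If
$\sigma\ge10\ell d$, then (C) gives
$P(H\ge\ell d)\ge P(Z\ge0.1)-0.1>1/4$, and we are done. So assume
$\sigma<10\ell d$, and put $s'=s-20d$. If $s'\le0$, then \eqref{eq:window}
gives $P(H\ge s-40d)\ge1/(10\ell)$. If $s'$ is at least the essential supremum
of $H$, then $\beta=0$.

In the remaining case there is $\lambda>0$ such that $H$ has mean $s'$ under
the measure $\tilde P$ with density $e^{\lambda H}/E[e^{\lambda H}]$. The
summands remain independent and identically distributed under $\tilde P$. As
$\xi(e^{\lambda\xi}-1)\ge0$ and $E[\xi]=0$,
\[
 E[\xi^2e^{\lambda\xi}]\le E[\xi^2]+dE[\xi(e^{\lambda\xi}-1)]
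 =E[\xi^2]+dE[\xi e^{\lambda\xi}].
\]
Multiply by $n$ and divide by $E[e^{\lambda\xi}]\ge1$. We find that the variance
of $H$ under $\tilde P$ is at most $\sigma^2+ds'\le(11\ell d)^2$. By
\eqref{eq:window},
\[
 P(H\ge s-40d)\ge e^{-\lambda s}E[e^{\lambda H}]\,\tilde P(|H-s'|\le20d)
 \ge\frac{\beta}{11\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:sharp}]
Put $\nu=E[Y]$ and $r=2\ell$, and drop the arguments $(t,b)$. The function
$B_n$ is decreasing and at most $1$. By Jensen's inequality,
$E[e^{\lambda Y}]\ge e^{\lambda\nu}$, and therefore
\begin{equation}\label{eq:B}
 B_n(s)=1\ \text{ for }s\le n\nu,\qquad
 B_{n-k}(s)\le B_n(s-k|\nu|)\ \text{ for }0\le k<n.
\end{equation}
Also $t-rb\le-t$, and $rt/n\le b/10$.

\emph{The first inequality.} If $n|\nu|\ge t$, then $k=0$ gives $R_n=1$, and
there is nothing to prove. So let $n|\nu|<t$. By symmetry it suffices to bound
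$P(S_n\ge t+b)$ by a multiple of $R_n^+$.

Let $Y_i=X_i$ if $|X_i|<b$, and otherwise let $Y_i$ be a fresh independent copy
of $Y$. The $Y_i$ are independent copies of $Y$, and they are independent of
the variables $X_i1_{\{|X_i|\ge b\}}$. With $A=\{i\le n:X_i\ge b\}$, we have
\begin{equation}\label{eq:split}
 S_n\le\sum_{i\in A}X_i+\sum_{i\le n,\ i\notin A}Y_i,
\end{equation}
because $X_i\le Y_i$ when $X_i\le-b$.

For any $x_1,\dots,x_k$, the probability that there are distinct indices
$i_1,\dots,i_k\le n$ with $X_{i_j}\ge x_j$ for all $j$ is at most
\begin{equation}\label{eq:union}
 \prod_{j=1}^k\min\{1,nP(X\ge x_j)\}.
\end{equation}
To see this, discard the $j$ with $nP(X\ge x_j)\ge1$ and use a union bound.
Since $B_n(t-rb)=1$, each of the events $\{|A|\ge r\}$ and
$\{\max_{i\le n}X_i\ge rb\}$ therefore has probability at most $R_n^+$.

Off these events, list the $X_i$ with $i\in A$ in order of their indices, and
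round each down to a multiple of $b/(2r)$. This gives a list
$(x_1,\dots,x_k)$ with $k<r$ and $b\le x_j<rb$. There are at most $r(2r^2)^r$
possible lists, and each has probability at most \eqref{eq:union}. The rounding
changes the total by at most $b/2$. Condition on the variables
$X_i1_{\{|X_i|\ge b\}}$. By \eqref{eq:split}, the Chernoff bound and
\eqref{eq:B}, the conditional probability that $S_n\ge t+b$ is at most
\[
 B_{n-k}\Bigl(t+\frac b2-\sum_jx_j\Bigr)\le B_n\Bigl(t-\sum_jx_j\Bigr),
\]
since $k|\nu|\le rt/n\le b/2$. Hence
$P(S_n\ge t+b)\le(2+r(2r^2)^r)R_n^+$.

\emph{The second inequality.} Suppose first that $nG(b)\ge1$. With
$k=20\ell\le n$ we have $J_n(kb)\ge(2k)^{-k}$. So \eqref{eq:Jlow} gives
$P(|S_n|\ge t)\ge(2k)^{-k}/12$, which is enough because $R_n\le1$.

Now let $nG(b)<1$. Replacing $X$ by $-X$ if necessary, we may assume that
$R_n=R_n^+$ and $n\nu\ge-t$. Indeed, if $n|\nu|>t$ we choose the sign that
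makes $\nu$ positive, and then $R_n^+=1$. Since $B_n(t-rb)=1$, deleting all
$x_j$ with $j>r$ does not decrease a term of \eqref{eq:R}. So only $k\le r$
need be considered.

Fix such a $k$ and $x_1,\dots,x_k\ge b$. Put $s=t-\sum_jx_j$ and
$s'=s(n-k)/n$. Then
\[
 B_{n-k}(s')=B_n(s)^{(n-k)/n}\ge B_n(s),\qquad s'\ge s-rt/n\ge s-b.
\]
Also $s'-(n-k)\nu=(s-n\nu)(n-k)/n\le2t\le2\ell b$. Thus Lemma~\ref{lem:tilt}
applies to $n-k$ copies of $Y-\nu$, with $d=2b$, and gives
\[
 B_n(s)\le11\ell\,P(Y_1+\dots+Y_{n-k}\ge s-81b).
\]
For indices $i_1<\dots<i_k\le n$, consider the event that $X_{i_j}\ge x_j$ for
all $j$, while the other $n-k$ summands lie in $(-b,b)$ and add up to at least
$s-81b$. These $\binom nk$ events are disjoint, and each implies
$S_n\ge t-81b$. Since $\binom nk\ge r^{-r}n^k$ and
$(1-G(b))^{n-k}\ge(1-1/n)^n\ge1/4$, we conclude that
\[
 P(S_n\ge t-81b)\ge\frac{B_n(s)}{44\ell\,r^r}\prod_{j=1}^knP(X\ge x_j).
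\]
Taking the supremum over $k$ and the $x_j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Fix $\e,\delta>0$. Apply Proposition~\ref{prp:sharp} with $t=\e a_n$,
$b=\delta a_n$ and $\ell=\lceil\e/\delta\rceil$. The constant $K$ does not
depend on $n$, and the finitely many $n<20\ell^2$ do not affect convergence.

If $\e>\e_\delta$, the first inequality shows that \eqref{eq:series} converges
at $\e+\delta$. Hence $\e^*\le\e_\delta+\delta$. If $\e>\e^*+81\delta$, the
second inequality shows that $\sum_n\tau_nR_n(\e a_n,\delta a_n)$ converges.
Hence $\e_\delta\le\e^*+81\delta$.
\end{proof}

\end{document}
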